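\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ov}{\overline}

\begin{document}

\title[Mirror symmetry and the difference of the spectra]{Mirror symmetry and the Hausdorff dimension of the difference of the Markov and Lagrange spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ and $M$ be the classical Lagrange and Markov spectra. Matheus, Moreira, Pollicott and Vytnova proved with computer assistance that $0.537152<\dim_H(M\setminus L)<0.796445$. We give a short proof of the slightly stronger inequalities $0.54\le\dim_H(M\setminus L)\le 0.796$, whose numerical steps can be checked with a pocket calculator. The upper bound comes from comparing a continued fraction with its mirror continuations. The lower bound comes from a periodic sequence of period seven.
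\end{abstract}
\maketitle

\section{Introduction}

The best constants of rational approximation to irrational numbers form the \emph{Lagrange spectrum} $L$. The reciprocals of the normalized minima of indefinite binary quadratic forms form the \emph{Markov spectrum} $M$. Their study goes back to Markov's papers of 1879--1880, and in 1921 Perron described both sets by continued fractions. For a bi-infinite sequence $\alpha=(a_i)_{i\in\mathbb Z}$ of positive integers, put
\[
x_i=[0;a_{i-1},a_{i-2},\dots],\qquad y_i=[0;a_{i+1},a_{i+2},\dots],\qquad \lambda_i(\alpha)=a_i+x_i+y_i .
\]
We call $x_i,y_i$ the \emph{tails} and $\lambda_i$ the \emph{heights} of $\alpha$. Then $M$ is the set of finite values of $m(\alpha)=\sup_i\lambda_i(\alpha)$, and $L$ is the set of finite values of $\limsup_{i\to\infty}\lambda_i(\alpha)$.

We shall use the following classical facts about the spectra.
\begin{itemize}
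\item $L$ is the closure of the set of values $m(\alpha)$ with $\alpha$ periodic \cite[Ch.~3, Theorem~2]{CF}.
\item Every element of $M$ has the form $m(\alpha)=\lambda_0(\alpha)$ \cite[Ch.~1, Lemma~6]{CF}.
\item $L$ and $M$ coincide below $3$ (Markov), and $m(\alpha)<\sqrt{13}$ forces $\alpha\in\{1,2\}^{\mathbb Z}$ (Perron); see \cite{CF}.
\item $L$ contains Hall's ray $[c_F,\infty)$, where $c_F=4.527829\ldots$ (Freiman \cite{Fr75}; Yamada \cite{Y} has recently given another proof).
\end{itemize}

Freiman \cite{Fr68} discovered that $M\neq L$. Matheus and Moreira \cite{MM} showed that $\frac12<\dim_H(M\setminus L)<1$. Together with Pollicott and Vytnova \cite[Theorem~3.1]{MMPV}, they then obtained
\begin{equation}\label{e.old}
0.537152<\dim_H(M\setminus L)<0.796445 .
\end{equation}
Their upper bound, which as far as we know has not been improved, treats more than twenty intervals separately and uses computer estimates for the dimensions of fourteen Gauss--Cantor sets. Their lower bound combines a description of $M$ near $3.7097$ with a transfer operator computation involving $45059$ maps. Later, Jeffreys, Matheus and Moreira \cite{JMM} found a richer portion of $M\setminus L$ near $3.938$, of dimension heuristically above $0.593$. Its identification takes some twenty-five numerical lemmas.

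Our purpose is to give a simpler proof of \eqref{e.old}.

\begin{theorem}\label{t.main}
$0.54\le\dim_H(M\setminus L)\le0.796$.
\end{theorem}

The outline of the upper bound is due to Matheus and Moreira \cite{MM}, and is also followed in \cite{MMPV}. One half of a sequence representing a point of $M\setminus L$ is confined to a thin Cantor set, whose dimension is added to that of the other half. In those papers the confinement comes from the impossibility of connecting to a chosen subshift. We use instead that the sequence cannot be connected to \emph{its own mirror image}. A parity argument (Lemma~\ref{l.mirror}) controls the heights of mirror continuations without any calculation. It excludes most of the fast branching of the thin Cantor set at once, and four intervals then suffice. Symmetric sequences have appeared in this subject before, in Flahive's notion of semi-symmetry \cite{Fl} and, for two particular words, in the last case of \cite[\S3]{MMPV}.

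For the lower bound we follow the method of local uniqueness and self-replication of \cite{Fr68,Fl,MM,JMM}. The saving comes from the word $3211212$, for which each of the two steps has a short proof. We found this word independently, but other examples have been located by computer (see \cite{JMM,EJM}) and we do not claim that it is new.

\begin{remark}
The other main result of \cite{MMPV}, the value $3.334384\ldots$ of the first transition point, is independent of \eqref{e.old} and is not reproved here. Note also that we quote Hall's ray from $c_F$ onwards, whereas \cite{MMPV} needs it only from $\sqrt{21}$ onwards.
\end{remark}

Theorem~\ref{t.main} is proved in \S\ref{s.bounds}, assuming five elementary dimension estimates which are verified in \S\ref{s.dim}. We end with a question in \S\ref{s.open}.

\section{Bounds on $\dim_H(M\setminus L)$}\label{s.bounds}

\subsection{Preliminaries}
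We write $w^T$ for the reverse of a word $w$ and $\ov w$ for its infinite repetition. Two standard properties of continued fractions will be used repeatedly.

\emph{Continuity.} If two sequences agree on $[i-k,i+k]$, their heights at $i$ differ by at most $2^{2-k}$.

\emph{Monotonicity.} Fix the letters at all positions less than $j$. For $i\le j$, the height $\lambda_i$ is a function of the complete quotient $z_j=[a_j;a_{j+1},\dots]$. It is increasing if $j-i$ is even and decreasing if $j-i$ is odd.

\begin{lemma}\label{l.J}
If $m(\alpha)<4.53$, then all letters of $\alpha$ are at most $4$, and no $4$ is adjacent to a $1$ or a $2$. In any sequence with these two properties, a tail with first letter $n$ lies in $J_n$, where
\[
J_1=[.55825,.79129],\quad J_2=[.35825,.44175],\quad J_3=[.26376,.30941],\quad J_4=[.23205,.23630].
\]
In particular a letter $2$ has height less than $3.6$, and a nonconstant sequence containing a $4$ has $m>4.495$.
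\end{lemma}

\begin{proof}
A $4$ next to a $1$ or a $2$ has height greater than $4+\frac15+\frac13$. When such pairs are absent, every tail lies between $[0;\ov{4,3}]=.232050\ldots$ and $[0;\ov{1,3}]=.791287\ldots$. Now apply $y\mapsto1/(n+y)$, remembering that a $2$ is not followed by a $4$.
\end{proof}

\subsection{Lower bound}
Let $w=3211212$. Crossing a period of $\ov w$ transforms the tails by the maps
\[
H(x)=[0;2,1,2,1,1,2,3+x]=\frac{61+18x}{166+49x},\qquad
G(y)=[0;2,1,1,2,1,2,3+y]=\frac{64+19y}{165+49y}.
\]
Their derivatives are $-(166+49x)^{-2}$ and $-(165+49y)^{-2}$, of modulus less than $1/27000$. Their positive fixed points are
\[
x^*=\frac{\sqrt{33860}-148}{98}=.3674578\ldots,\qquad y^*=\frac{\sqrt{33860}-146}{98}=.3878660\ldots.
\]
Thus $m_0:=m(\ov w)=3+x^*+y^*=3.7553238\ldots$. Put
\[
\mu=(166+49x^*)^{-2}=(165+49y^*)^{-2}=(184.005\ldots)^{-2},\qquad \varepsilon=2.35\cdot10^{-4}\mu .
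\]
It is slightly cheaper to leave $\ov w$ to the right than to the left, because
\begin{equation}\label{e.costs}
x^*-[0;2,1,2,1,1,1,\ov{1,2}]=2.354\ldots\cdot10^{-4},\qquad
y^*-[0;2,1,1,2,1,1,\ov{1,2}]=2.346\ldots\cdot10^{-4}.
\end{equation}
Call a position $i$ \emph{good} if $a_{i-7}\dots a_{i+7}=ww3$.

\begin{lemma}[Local uniqueness]\label{l.unique}
If $3.7553<\lambda_0(\alpha)\le m(\alpha)<3.75534$, then $0$ is good for $\alpha$ or for $\alpha^T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.J}, $\alpha$ contains none of $4$, $13$, $31$. Hence its tails lie between $.29$ and $[0;\ov{1,2}]=\sqrt3-1$, and their first letters place them as follows:
\begin{equation}\label{e.ranges}
3:\ (.29,.304),\qquad 212:\ (.366,.371),\qquad 211:\ (.379,.388),\qquad 22,\,23:\ (.41,.437).
\end{equation}
So a $3$ between two $2$'s has both tails beginning with $21$. Moreover $a_0=3$ and, after reversing $\alpha$ if necessary, $x_0$ begins with $212$ and $y_0$ begins with $211$. The remaining letters are forced in five steps.
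\begin{enumerate}
\item If $y_0$ begins with $2111$, then $\lambda_0<3+.371+.383$. So it begins with $2112$, and $y_0>[0;2,1,1,2,3+.388]>.386183$.
\item The tail $x_0$ cannot begin with $212232$. So if it does not begin with $2121$, then $x_0>[0;2,1,2,2,3+.304]>.369164$ and $\lambda_0>3.75534$. Hence it begins with $2121$, and $x_0<.36759$.
\item If $y_0$ does not begin with $211212$, then $\lambda_0<3+.36759+.38764<3.7553$.
\item If $x_0$ does not begin with $212112$, then $\lambda_0<3+.36723+.388<3.7553$.
\item We now have
\[
\lambda_0=3+\frac{18+7x_{-6}}{49+19x_{-6}}+\frac{19+7y_6}{49+18y_6}.
\]
Both $x_{-6}$ and $y_6$ exceed $.29$. If either exceeds $.366$, then $\lambda_0>3.755344$. So $a_{-7}=a_7=3$. \qedhere
\end{enumerate}
\end{proof}

\begin{lemma}[Self-replication]\label{l.rep}
If $m(\alpha)<m_0+\varepsilon$ and $0$ is good, then $-7$ is good.
\end{lemma}

\begin{proof}
Suppose not. The tail $y_{-7}$ begins with $211$, so this position is not good for the reversed sequence either. Lemma~\ref{l.unique} gives $\lambda_{-7}\le3.7553$. Since $y_{-7}=G(y_0)>.38786$, we get $x_{-7}<.36744$. Every tail beginning with $212112$ exceeds $.36745$, and therefore $x_{-7}\le[0;2,1,2,1,1,1,\ov{1,2}]$. As $|H'|\ge\mu$ on $[0,x^*]$, \eqref{e.costs} yields
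\[
\delta:=x_0-x^*\ge2.354\cdot10^{-4}\mu .
\]
From $\lambda_0<m_0+\varepsilon$ we obtain $y_0-y^*<\varepsilon-\delta<-\delta/600$. But $y_0=G(y_7)$ and $x_7=H(x_0)$, so $y_7-y^*>45\delta$ and $x_7-x^*>-\delta$. Thus $\lambda_7>m_0+44\delta>m_0+\varepsilon$, a contradiction.
\end{proof}

By the two lemmas, a periodic sequence with $m_0\le m<m_0+\varepsilon$ is a shift of $\ov w$ or of its reverse. Hence
\[
L\cap(m_0,m_0+\varepsilon)=\varnothing .
\]

Fix a large $N$. For an infinite concatenation $\tau$ of the words $1$, $2$, $2332$, $23332$, consider
\[
\gamma=\dots www\;3\,211211\,(12)^N\,\tau,
\]
where the last copy of $w$ starts at position $0$. Here $x_{7k}=x^*$ for all $k\le1$. By \eqref{e.costs}, $0<y^*-y_7<2.348\cdot10^{-4}$, so $\lambda_7<m_0$ and
\[
0<y_0-y^*=\frac{y^*-y_7}{(165+49y_7)(165+49y^*)}<\varepsilon .
\]
Since $G$ contracts, $\lambda_{7k}<\lambda_0$ for $k<0$. All other heights are below $3.742$, by \eqref{e.ranges}. Therefore $m(\gamma)=\lambda_0(\gamma)\in(m_0,m_0+\varepsilon)$.

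It follows that $M\setminus L$ contains a M\"obius image of the set $E$ of all such numbers $[0;\tau]$. We show in \S\ref{ss.E} that $\dim_HE\ge0.54$, which proves the lower bound.

\subsection{Upper bound: dead ends}
From now on $3\le t<4.52785$. Let $K_t$ be the set of tails of sequences with $m\le t$. For a left-infinite word $P$, let $F(P,t)$ be the set of right-infinite words $Y$ with $m(PY)\le t$. When speaking of dimension we identify $Y$ with $[0;Y]$.

\begin{definition}
An \emph{exit} from $P$ is a right-infinite word which is eventually constant or has the form $UP^T$ with $U$ finite. We call $P$ a \emph{$t$-dead end} if $F(P,t)$ contains no exit.
\end{definition}

A dead end remains one if we decrease $t$ or append letters to $P$. The next lemma is a variant of the connection lemmas of \cite{MM,MMPV}.

\begin{lemma}\label{l.dead}
Let $m(\alpha)=\lambda_0(\alpha)\notin L$. After reversing $\alpha$ if necessary, $\dots a_{k-1}a_k$ is a $t$-dead end for some $k$ and some $t>m(\alpha)$.
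\end{lemma}

\begin{proof}
Suppose not. Fix $k$, and put $P=\dots a_{k-1}a_k$ and $W=a_{-k}\dots a_k$. There is an exit $Y$ with $m(PY)\le m(\alpha)+2^{-k}$. If $Y=v\ov a$, replace it by $va^Nv^TP^T$ with $N$ large. In either case a word $WUW^T$ occurs in a sequence with $m\le m(\alpha)+2^{1-k}$. The same argument for $\alpha^T$ gives a word $W^TVW$ with this property.

Every block of length $2k+1$ in the periodic sequence $\ov{WUW^TV}$ occurs in one of these two words, and one such block is $W$. By continuity, the Markov values of these periodic sequences tend to $m(\alpha)$ as $k\to\infty$. Thus $m(\alpha)\in L$.
\end{proof}

\begin{proposition}\label{p.table}
Let $t\in I$, where $I$, $e$, $s$ form a column of the table
\[
\begin{array}{c|cccc}
I&[3,\,3.6)&[3.6,\,4.165)&[4.165,\,4.459)&[4.459,\,4.52785)\\ \hline
e&1.1&1.347&1.402&1.414\\
s&.44&.245&.19&.178
\end{array}
\]
Then {\rm(i)} $\ov{\dim}_BK_t\le e/2$, and {\rm(ii)} $\dim_HF(P,t)\le s/2$ for every $t$-dead end $P$.
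\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t.main}]
The four intervals cover $M\setminus L$. Fix one of them, and let $\mathcal Y$ be the set of sequences with $m(\alpha)=\lambda_0(\alpha)\in I\setminus L$. Given $\alpha\in\mathcal Y$, choose $P=\dots a_k$ and $t$ by Lemma~\ref{l.dead}. We may assume that $t\in I$ and $m(\alpha)+2^{3-k}\le t$.

Let $\beta\in\mathcal Y$ agree with $\alpha$ on $[-k,k]$, and let $Y$ be its part after position $k$. By continuity, $m(\beta)=\lambda_0(\beta)\le m(\alpha)+2^{2-k}$. Every block of length $2k+1$ in $PY$ occurs in $\alpha$ or in $\beta$, so $Y\in F(P,t)$. Thus $m(\beta)$ lies in the sum of $K_t$ and a fixed M\"obius image of $F(P,t)$.

Since $\dim_H(A\times B)\le\ov{\dim}_BA+\dim_HB$ \cite[Ch.~7]{Fa}, this sum has dimension at most $(e+s)/2\le0.796$. Countably many of these neighbourhoods cover $\mathcal Y$.
\end{proof}

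Part (i) of the proposition is checked in \S\ref{ss.K}. The rest of this section proves part (ii). Fix a $t$-dead end $P$ and write $F=F(P,t)$.

\subsection{Forks and mirrors}
A finite word $v$ is a \emph{fork} if two elements of $F$ begin with $v$ and differ at the next letter. Consider the complete quotients which follow $v$ in elements of $F$. No number $[a;\ov1]$ lies between two of them. Otherwise the exit $va\ov1$ would belong to $F$, by monotonicity and because a $1$ has height less than $3$. So they all lie in an interval $([n-1;\ov1],[n;\ov1])$, with $n\in\{2,3,4\}$.

A fork therefore has exactly two \emph{sides}: the \emph{plus side} $vn$ and the \emph{minus side} $v\,(n-1)\,1$. On each side we number positions so that the next letter is at position $0$, and we put $b=x_0$. Then
\[
b=c:=[0;n,v^TP^T]\in J_n\ \text{ on the plus side},\qquad b=1-c\ \text{ on the minus side}.
\]
Let $Z$ be the set of values of $z_0$ among the elements of $F$ on the given side.

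If $Z$ has more than one element, there is a next fork on this side. Its two sides are obtained by appending the two continued fraction expansions of a rational number $r$. Let $q$ be the denominator of $r$. Write
\[
r=[k;u]\quad\text{with $u$ of even length (possibly empty)},\qquad Q=q\,(r+b).
\]
The set $Z$ has elements both below and above $r$, and those above $r$ begin with $ku$. In particular
\begin{equation}\label{e.cap}
r<t-b .
\end{equation}
If $Z$ is a single point, put $Q=\infty$. Subscripts $\pm$ will indicate the side.

\begin{lemma}\label{l.tree}
If every fork satisfies
\begin{equation}\label{e.goal}
Q_+^{-s}+Q_-^{-s}\le1,
\end{equation}
then $\dim_HF\le s/2$.
\end{lemma}

\begin{proof}
For a word $d_1\dots d_l$ with $[0;d_1,\dots,d_l]=A/B$ in lowest terms, we have
\[
\prod_{i=1}^l[d_i;d_{i-1},\dots,d_1,P^T]=B+A\,[0;P^T].
\]
The two sides of a fork $v$ give the same fraction $A/B$, hence the same product $N(v)$. Passing to the next fork multiplies this product by $Q>2$. By \eqref{e.goal}, the sum of $N(v)^{-s}$ over the forks of one generation does not increase with the generation.

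The points of $F$ beginning with $v$ lie within $B^{-2}\le4N(v)^{-2}$ of $A/B$. All but countably many points of $F$ pass through a fork of every generation. So $F$ has finite $(s/2)$-dimensional Hausdorff measure.
\end{proof}

Inequality \eqref{e.goal} is trivial if either $Q$ is infinite, so we assume that both are finite. We must show that $r_+$ and $r_-$ cannot both have small denominators. The key is the following observation.

\begin{lemma}[Mirror lemma]\label{l.mirror}
Let $\sigma$ be a sequence symmetric under $i\mapsto l-i$, where $l$ is odd. Suppose that $\sigma$ agrees with $\alpha$ at all positions less than $j$. Then $\lambda_i(\sigma)\le m(\alpha)$ for $l-j\le i\le j$.
\end{lemma}

\begin{proof}
The indices $i$ and $l-i$ are at most $j$ and have opposite parity. By monotonicity, one of $\lambda_i$ and $\lambda_{l-i}$ does not increase when $\alpha$ is replaced by $\sigma$. For $\sigma$ these two heights are equal.
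\end{proof}

\begin{lemma}\label{l.rules}
The following hold on each side of a fork.
\begin{enumerate}
\item[(a)] Suppose that an eventually constant continuation, of value $z_0=\zeta$, has $\lambda_i\le t$ for all $i\ge1$. If $b+\zeta\le t$, then $r>\zeta$.
\item[(b)] The word $u$ is neither empty nor a palindrome.
\item[(c)] Let $t\ge3.6$, and let $u=13p$ with $p$ empty or a palindrome. Then $k=3$, and every element of $Z$ above $r$ begins with $3u4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complete quotient following $v$ is $n+1/z_0$ on the plus side and $n-1/(z_0+1)$ on the minus side. If $z_0\ge r$, it lies between two quotients coming from $F$, one from each side. By monotonicity,
\begin{equation}\label{e.past}
\text{every continuation with $z_0\ge r$ has $\lambda_i\le t$ for all $i<0$.}
\end{equation}
(On the minus side, the letter $1$ at position $-1$ has height less than $3$.) Since $F$ contains no exit, (a) follows.

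Now let $\alpha$ be the sequence given by an element of $Z$ above $r$, and put $j=|u|+1$.

(b) If $u=u^T$, let $\sigma$ agree with $\alpha$ before $j$ and be symmetric under $i\mapsto j-i$. Its heights are at most $t$: for $0\le i\le j$ by Lemma~\ref{l.mirror}, for $i<0$ by \eqref{e.past}, and for $i>j$ by symmetry. This gives an exit in $F$, a contradiction.

(c) Let $\sigma=\dots k\,13\,p\,31\,k\dots$ agree with $\alpha$ before $j$ and be symmetric under $i\mapsto j+2-i$. As in (b), all its heights are at most $t$, except perhaps $\lambda_0=\lambda_{j+2}$. Hence $\lambda_0(\sigma)>t\ge\lambda_0(\alpha)$. This forces $k=3$ and $z_j(\alpha)>z_j(\sigma)=[3;1,3,\dots]$. So $z_j(\alpha)$ begins with $31$ or with $4$. In the first case, Lemma~\ref{l.mirror} with $j+2$ in place of $j$ gives $\lambda_0(\sigma)\le t$, which is false.
\end{proof}

Let us translate this into fractions. By (b), the fractional part $\{r\}$ is none of
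\begin{equation}\label{e.kill1}
0,\quad\tfrac12=[0;1,1],\quad\tfrac25=[0;2,2],\quad\tfrac35=[0;1,1,1,1],\quad\tfrac3{10}=[0;3,3],\quad\tfrac4{17}=[0;4,4].
\end{equation}
For $t\ge3.6$, part (c) with $p$ equal to $11$, $1111$ or the empty word shows that
\begin{equation}\label{e.kill2}
\{r\}\ne\tfrac79,\ \tfrac{18}{23},\qquad\text{and}\quad\{r\}=\tfrac34\text{ only if an element of $Z$ begins with }3134 .
\end{equation}
By Lemma~\ref{l.J}, $.232<\{r\}<.7913$, and $\{r\}<.3095$ if $r>4$. If $t<4.495$, there are no $4$'s, so $n\le3$, $r<4$ and $\{r\}>.263$. In particular,
\begin{equation}\label{e.37}
q=3\ \text{ or }\ q\ge7\qquad\text{for }3.6\le t<4.495 .
\end{equation}

To \emph{test} $\zeta$ will mean to apply (a) or its contrapositive: if $r\le\zeta$, then $t<b+\zeta$. For $t\ge3.6$, the hypothesis on the heights is automatic when all letters of $\zeta$ after the first are $1$ or $2$. The other test values that we need are listed below, with bounds from Lemma~\ref{l.J}.
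\[
\begin{array}{ll|l}
\text{test value}&&\text{bound for }\lambda_i,\ i\ge1\\ \hline
\zeta_1=[3;1,2,3,\ov1]&=3.69478\ldots&4.07\\
\zeta_2=[3;1,3,2,3,\ov2]&=[3;1,\,3.4361\ldots]&4.23\\
\zeta_3=[3;1,3,1,1,\ov2]&=[3;1,\,3.5857\ldots]&4.38\\
\zeta_4=[3;1,3,3,\ov1]&=3.76615\ldots&4.07\\
\zeta_5=[3;1,2,1,3,\ov1]&=3.73569\ldots&4.41\\
\zeta_6=[3;1,3,1,2,1,1,\ov2]&=3.78818\ldots&4.52\quad(4.49\text{ if }b<.31)\\
\zeta_7=[4;3,1,3,1,\ov2]&=4.26402\ldots&4.499\\
\zeta_8=[4;3,2,3,\ov1]&=4.29075\ldots&4.07
\end{array}
\]

We shall show that $Q_+$ and $Q_-$, in some order, are at least the two entries of a row of Table~\ref{tab.pairs}. The entries are affine in the parameter, so the sum in \eqref{e.goal} is convex in it and need only be evaluated at the endpoints. We also recall that a fraction strictly between two Farey neighbours has denominator at least the sum of theirs.

\begin{table}[ht]
\[
\begin{array}{c|c|l|l|c}
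\text{row}&s&\text{pair}&\text{parameter}&\text{sum is less than}\\ \hline
1&.44&5,\ \ 5&&.986\\
2&.245&10+3b,\ \ 30-7b&.26376\le b\le.73624&.9998\\
3&.19&49+13c,\ \ 31-7c&c\in J_2\cup J_3&.999\\
4&.19&43,\ \ 43&&.98\\
5&.19&151+40c,\ \ 14-3c&c\in J_2&.995\\
6&.19&140+37c,\ \ 14-3c&c\in J_3&.999\\
7&.178&47+11c,\ \ 52-11c&c\in J_2\cup J_3\cup J_4&.999\\
8&.178&17.9,\ \ 174&&.998\\
9&.178&31.6,\ \ 85&&.995
\end{array}
\]
\caption{Pairs satisfying \eqref{e.goal}.}\label{tab.pairs}
\end{table}

\subsection{The region $[3,\,3.6)$}
Only the letters $1$ and $2$ occur, so $b>\frac13$. By \eqref{e.kill1}, $q\ge3$, and hence $Q\ge4+3b>5$ on both sides. This is row 1.

\subsection{The region $[3.6,\,4.165)$}
Testing $[2;1,2,1,\ov2]$ gives $r>2.73$. By \eqref{e.37}, either $r\in\{\frac{10}3,\frac{11}3\}$, or $q\ge7$ and the numerator of $r$ is at least $23$. Thus $Q\ge10+3b$ always, and $Q\ge23+7b$ if $q\neq3$. To obtain row 2, it remains to exclude $q_+=q_-=3$.

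Use \eqref{e.cap} and test $[3;2,1,\ov2]$ and $[3;1,\ov2]$. We find that $t-b\in(3.333,3.370)$ if $r=\frac{10}3$, and $t-b\in(3.666,3.708)$ if $r=\frac{11}3$. The values of $t-b$ on the two sides differ by $1-2c$. So $q_+=q_-=3$ would give $1-2c<.042$ or $.296<1-2c<.375$. Neither is possible for $c\in J_2\cup J_3$.

\subsection{The region $[4.165,\,4.459)$}
Testing $[3;\ov2]$ gives $r_->3.414$. So either $r_-=\frac{11}3$ or $Q_-\ge24+7(1-c)$. Testing $[3;1,2,1,1,\ov2]$ gives $r_+>3.721$. By \eqref{e.kill2}, either $r_+=\frac{41}{11}$, or $q_+\ge13$ and $Q_+\ge49+13c$. We obtain row 3, apart from two cases.

\subsubsection{The case $r_+=41/11$}
Testing $[3;1,2,1,\ov2]$ gives $t<c+3.7303$, whence $c>.434$. On the minus side, test $[3;1,1,\ov2]$ and use \eqref{e.cap} to get $3.585<r_-<3.614$. Since $r_-\ne\frac{18}5$, we have $q_->11$. This gives row 4.

\subsubsection{The case $r_-=11/3$}
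A tail beginning with $12$ exceeds $.6936$. Together with the test $\zeta_1$, this gives
\[
4.6936-c<t<4.6948-c .
\]
Thus $t>4.25$ if $n=2$, and $t>4.384$ if $n=3$. On the plus side, test $\zeta_2$ or $\zeta_3$ respectively. We get $r_+=[3;1,r']$ with $r'>3.436$ or $r'>3.585$ respectively. The height at position $2$ gives $r'<t-\frac{3+c}{4+c}$. Hence
\[
3.436<r'<3.567\quad(n=2),\qquad 3.585<r'<3.666\quad(n=3).
\]
By \eqref{e.kill2}, $r'\ne\frac72,\frac{18}5$. So $r'=A/B$ in lowest terms has $B\ge9$, $A\ge31$ if $n=2$, and $B\ge8$, $A\ge29$ if $n=3$. Since $Q_+=4A+3B+(A+B)c$, we obtain rows 5 and 6.

\subsection{The region $[4.459,\,4.52785)$}
Testing $[3;1,2,1,1,\ov2]$ gives $r_->3.721$; for $n=4$ this uses $t>4.495$. Also $r_-<4$, because $14$ does not occur. Testing $\zeta_4$ gives $r_+>3.766$. If both denominators are at least $11$, the bounds on $\{r\}$ show that the numerators of $r_-$ and $r_+$ are at least $41$ and $47$. This is row 7.

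By \eqref{e.kill1} and \eqref{e.kill2}, the remaining cases are $r_-=\frac{15}4$, $r_+=\frac{17}4$ and $r_+=\frac{30}7$. Each involves a letter $4$, so $t>4.495$. We shall use twice that
\begin{equation}\label{e.long}
b>.2637\ \text{ and }\ 3.788<r<4\quad\Longrightarrow\quad Q>174 .
\end{equation}
Indeed, $\{r\}$ lies between $\frac{26}{33}$ and $\frac{19}{24}$, which are Farey neighbours of $\frac{15}{19}=[0;1,3,1,3]$. Equality $\{r\}=\frac{15}{19}$ would give $\lambda_2>3+.7654+.7637>t$. So $q\ge43$, and \eqref{e.long} follows.

\subsubsection{The case $r_-=15/4$}
By \eqref{e.kill2} and the test $\zeta_4$,
\[
4.7637-c<t<4.7662-c .
\]
Hence $c<.272$, $n\ge3$ and $Q_->17.9$. We show that $Q_+>174$, which gives row 8.

Let $n=3$, so that $t<4.503$. If $r_+<4$, test $\zeta_6$ and apply \eqref{e.long}. If $r_+>4$, the elements of $Z_+$ are less than $4.24$, so $\{r_+\}\in J_4$. The only fractions in $J_4$ with denominator less than $43$ are $\frac4{17}$ and $\frac7{30}$. The first is excluded by \eqref{e.kill1}. The second requires the word $4432$, and hence a height greater than $4.52$. Thus $q_+\ge43$.

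Let $n=4$, so that $t>4.5274$. Testing $\zeta_8$ gives $r_+>4+\frac9{31}$. The elements of $Z_+$ are at most $t-c<2t-4.7637<4.292$. On the other hand, every tail greater than $\frac7{24}=[0;3,2,3]$ is at least $[0;3,2+.35825]>.292$. So $\frac9{31}<\{r_+\}<\frac7{24}$, and $q_+\ge55$.

\subsubsection{The case $r_+=17/4$}
Here $Q_+>17.9$, and we show that $Q_->174$, which gives row 8 again. If $n=3$, the word $343$ occurs, so $t>4.527$. Test $\zeta_6$ on the minus side and apply \eqref{e.long}.

Let $n=4$. Since $r_+=[4;4]$, some element of $F$ contains $444$. It is not eventually constant, so it contains $4443$. A tail beginning with $44$ exceeds $.23605$, and therefore $t>4+.23605+.26376=4.49981$. Testing $\zeta_7$ gives $t<c+4.26403$, whence $c>.2357$. A tail beginning with $43$ is less than $.2346$, so $c$ begins with $44$ and $c>.23605$. Consequently
\[
3.7358<t-(1-c)<3.7367 .
\]
Test $\zeta_5$ and use \eqref{e.cap}. We get $\frac{25}{34}<\{r_-\}<\frac{14}{19}$, and so $q_-\ge53$.

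\subsubsection{The case $r_+=30/7$, $r_-\neq15/4$}
Here $Q_+>31.6$. An element of $Z_+$ begins with $432$, so $t>c+4.29$. This forces $n=4$ and $t>4.52$. Test $\zeta_5$ and use \eqref{e.cap} to get $\frac{11}{15}<\{r_-\}<\frac{13}{17}$. These are Farey neighbours of $\frac34$, so $q_-\ge19$ and $Q_->85$. This is row 9.

Thus \eqref{e.goal} holds at every fork, and Lemma~\ref{l.tree} proves Proposition~\ref{p.table}(ii).

\section{Estimating the dimension of the Gauss--Cantor sets}\label{s.dim}

\subsection{The setting}
We use the familiar method of test functions for the transfer operator, as in \cite{PV,MMPV}. At the accuracy we need, very simple functions suffice.

Fix $0<\kappa<1$. For a finite word $v$, let $p/q$ and $p'/q'$ be the last two convergents of $[0;v]$, with $p/q=[0;v]$. Put
\[
\|v\|=q+\kappa q',\qquad \rho_v(\xi)=\frac{1+\kappa\xi}{q+\kappa q'+(p+\kappa p')\xi}.
\]
The recursion for convergents gives $\|W\|/\|Wv\|=\rho_v([0;W^T])$ for every finite word $W$. Moreover $1/\rho_v$ is an affine function of $\xi/(1+\kappa\xi)$. So for $e>0$, any positive combination of the functions $\rho_v^e$ is \emph{convex} in that variable.

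\subsection{The set $E$}\label{ss.E}
Take $\kappa=.55$, and let $\Phi=\sum\rho_v^{1.08}$, summed over $v\in\{1,2,2332,23332\}$. The denominators of the four functions $\rho_v$ are
\[
1.55+\xi,\qquad2.55+\xi,\qquad65.65+28.5\xi,\qquad216.8+94.15\xi .
\]
We find $\Phi(0)=1.0006\ldots$ and $\Phi(\frac13)=1.0019\ldots$. By convexity $\Phi>1$ on $[\frac13,1]$. This interval contains $[0;W^T]$ for every nonempty concatenation $W$ of the four words.

Build $\tau$ at random, appending $v$ to the current word $W$ with probability $\rho_v^{1.08}/\Phi$ evaluated at $[0;W^T]$. The probability of passing through $W$ is at most $\|W\|^{-1.08}$. The first $l$ letters of $\tau$ determine its decomposition into the four words up to position $l-5$ at least. So a cylinder with denominator $q$, whose length is comparable to $q^{-2}$, has measure $O(q^{-1.08})$. As the letters are bounded, every interval of length $\delta$ has measure $O(\delta^{.54})$. The mass distribution principle \cite[Ch.~4]{Fa} gives $\dim_HE\ge.54$.

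\subsection{The sets $K_t$}\label{ss.K}
Lemma~\ref{l.J} gives the following restrictions on a sequence with $m\le t$.
\begin{itemize}
\item If $t<4.165$, then $131$ is preceded by $1$ and followed by $12$ or $13$. Otherwise its $3$ has height greater than $3+.558+.609$.
\item If $t<4.459$, there are no $4$'s, and $21313$, $31312$, $31313$ do not occur. Their middle letter would have height greater than $3+.7654+.6936$.
\item If $t<4.52785$, then $343$ is followed by $131$. Otherwise its $4$ has height greater than $4+.2637+.2649$.
\end{itemize}

In each region we sort words $W$ into types according to their ending, as in Table~\ref{tab.K}. By these restrictions, a word of a given type is always followed by one of the listed words $v$, and $Wv$ again has a type. If $W$ is long enough, $[0;W^T]$ lies in the listed interval. Take $\kappa=\frac12$, and put
\[
\Psi(\xi)=\sum_v\frac{h(Wv)}{h(W)}\,\rho_v(\xi)^e ,
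\]
where the weight $h$ depends only on the type. Here $\rho_v(\xi)=(2+\xi)/(B+A\xi)$, with $A/B=[0;v,2]$ in lowest terms.

\begin{table}[ht]
\[
\begin{array}{c|c|c|c|c|l|cc}
t<&e&\text{ending}&\text{interval}&h&\text{words }v&\multicolumn{2}{c}{\Psi\text{ at endpoints}}\\ \hline
3.6&1.1&1\text{ or }2&[.35,.8]&1&1,2&.9843&.9686\\ \hline
4.165&1.347&2\text{ or }3&[.26,.45]&1&2,3,11,12,132,133&.9987&.9992\\
&&11&[.55,.65]&.944&1,2,32,33,3112,3113&.9991&.9980\\ \hline
4.459&1.402&2&[.35,.45]&1&2,3,11,12,132,133,1311,1312&.9987&.9979\\
&&3&[.26,.31]&.983&2,3,11,12,132,133,1311&.9989&.9984\\
&&11&[.55,.65]&1.008&1,2,3&.9988&.9987\\ \hline
4.52785&1.414&1&[.55,.8]&1&1,2,3&.9990&.9994\\
&&2&[.35,.45]&1.001&1,2,3&.9993&.9984\\
&&3&[.26,.31]&1.007&1,2,3,44,43131&.9995&.9989\\
&&44&[.23,.24]&.211&3,4&.9950&.9976
\end{array}
\]
\caption{Test functions for $K_t$. The values of $\Psi$ are given to within $10^{-4}$.}\label{tab.K}
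\end{table}

By convexity, $\Psi<1$ throughout each interval. Thus replacing a word $W$ by all its extensions $Wv$ which occur in sequences with $m\le t$ does not increase $\sum h(W)\|W\|^{-e}$.

Of two consecutive prefixes of a tail, at least one has a type. We may therefore start from a finite cover of $K_t$ by cylinders of long words which have types. Given a large $R$, extend each word until $\|W\|$ first exceeds $R$. The resulting words have $\|W\|$ comparable to $R$, so there are $O(R^e)$ of them. Their cylinders cover $K_t$ and have length $O(R^{-2})$. Hence $\ov{\dim}_BK_t\le e/2$. This proves Proposition~\ref{p.table}(i) and completes the proof of Theorem~\ref{t.main}.

\section{An open question}\label{s.open}
Our estimate of $F(P,t)$ examines one fork at a time, and it is probably far from sharp. We know no dead end for which $F(P,t)$ has positive dimension. Does one exist? If not, the argument above would give $\dim_H(M\setminus L)\le0.707$.

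\end{document}
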